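\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}
\newcommand{\dgcu}{\mathtt{dgcu}}
\newcommand{\dgl}{\mathtt{dglie}}
\newcommand{\CL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\uhom}{\mathcal H\!om}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\newenvironment{stm}[1]{\textbf{#1.}\ \itshape}{\par}

\begin{document}

\title{A short proof of Hinich's theorem on dg coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{}
Let $k$ be a field of characteristic zero. Hinich~\cite{H1} showed that
unital (that is, conilpotent) cocommutative dg coalgebras over $k$, with no
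bound on the degrees, form a simplicial closed model category $\dgcu(k)$, and
that Quillen's functors $\CL$ and $\CC$ identify its homotopy category with
that of dg Lie algebras. We give a short proof of both statements in the same
generality --- see Theorems~\ref{thm1} and~\ref{thm2}.

Apart from the adjunction $(\CL,\CC)$ itself, the proof quotes two results: the
Poincar\'e--Birkhoff--Witt theorem and, for the simplicial axiom only, the
basic properties of polynomial differential forms. It uses neither operads, nor
the small object argument, nor the model structure on dg Lie algebras.

\subsection{Earlier proofs}
Following Quillen's treatment of $2$-reduced coalgebras~\cite{Q}, Hinich factors
maps to a coalgebra $Y$ through fibre products
$$Z=Y\times_{\CC\CL(Y)}\CC(\fg),$$
where $\fg\to\CL(Y)$ is a surjection of dg Lie algebras. The difficulty is to
find the homotopy type of $Z$. In~\cite{H1} this takes four results.
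\begin{itemize}
\item[(i)] The counit $\CL\CC(\fg)\to\fg$ is a quasi-isomorphism (3.3.2, by
comparing operadic enveloping algebras).
\item[(ii)] The unit $Y\to\CC\CL(Y)$ is a filtered quasi-isomorphism (4.4.3, by
the Rees construction).
\item[(iii)] $\CL$ takes filtered quasi-isomorphisms to quasi-isomorphisms
(4.4.4, by homotopy invariance of cell attachments).
\item[(iv)] $Z\to\CC(\fg)$ is a filtered quasi-isomorphism (Section~6, from (ii)
and a further double filtration).
\end{itemize}
The versions of the theorem due to Lef\`evre-Hasegawa~\cite{LH} and
Positselski~\cite[9.3]{P} for coassociative coalgebras, and to
Vallette~\cite{V} for Koszul operads, shorten some of these steps but keep the
plan. The method of left-induced model structures, used by Drummond-Cole and
Hirsh~\cite{DH}, relies on an existence theorem for locally presentable
categories. It still needs (i) for the equivalence, and it does not provide the
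simplicial axiom.

\subsection{Degeneration to a product}
We replace (i)--(iv) with a direct proof that $\CL(Z)\to\fg$ is a
quasi-isomorphism. Give weight $1$ to the kernel $\fa$ of $\fg\to\CL(Y)$, and
weight $2n$ to the $n$-th layer of the canonical filtration of $Y$. The bracket
of $\fa$, the action on $\fa$ and the cocycle of the extension all go from
weights $\geq2$ to weight $1$. Hence they vanish in the associated graded, and
our map becomes
$$\CL(\gr Y\otimes\CC(\fb))\longrightarrow\CL(\gr Y)\times\fb,$$
where $\fb$ is $\fa$ with the zero bracket. This is a quasi-isomorphism by the
K\"unneth formula and the exactness of the Koszul complex. Statement (i) is the
special case $Y=k$, and (ii)--(iv) are not needed.

\subsection{What is borrowed}
The use of $Z$ to verify the axioms comes from~\cite{Q} and~\cite{H1}, and the
reduction of (SM7) by base change and retracts from~\cite[7.2]{H1}. Our weights
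split the filtration of~\cite[Section~6]{H1}, except that those of $Y$ are
doubled. For $Y=k$ the degeneration to an abelian algebra is a familiar device;
compare~\cite[6.10]{P} and~\cite[Section~2]{LT}. Twisted tensor products are due
to Brown~\cite{B} and already appear in~\cite[App.~B]{Q}.
Lemma~\ref{comparison} is the comparison argument of Cartan and Moore, in the
weight-graded form of~\cite[Chapter~2]{LV}. The two lemmas of~\ref{lie} are
standard, cf.~\cite{H2},~\cite{Le}. We prove all these lemmas below. What we
have not seen elsewhere is the computation of $\CL(Z)$ by degeneration to a
product, carried out in~\ref{degeneration}.

\section{Preliminaries}

Complexes are unbounded, differentials have degree $+1$, and the Koszul sign
rule is in force. LLP and RLP stand for the left and the right lifting property.

\subsection{Unital coalgebras}
Let $(X,\Delta,\epsilon)$ be a cocommutative dg coalgebra with a group-like
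cycle $1$. Put $\ol X=\ker\epsilon$, let $\ol\Delta:\ol X\to\ol X\otimes\ol X$
be the reduced comultiplication and let
$\ol\Delta^{(n)}:\ol X\to\ol X^{\otimes n}$ be its iterates, with
$\ol\Delta^{(1)}=\id$. The \emph{canonical filtration} consists of the dg
subcoalgebras $X_n=k\cdot1\oplus\ol X_n$, $n\ge 0$, where
$\ol X_n=\ker\ol\Delta^{(n+1)}$. Coassociativity gives
\begin{equation}\label{can}
\ol\Delta(\ol X_n)\subseteq\sum_{0<m<n}\ol X_m\otimes\ol X_{n-m}.
\end{equation}
One calls $X$ \emph{unital} if $X=\bigcup X_n$. Unital coalgebras and maps
preserving $1$ form the category $\dgcu(k)$. Replacing complexes with dg modules
over a commutative dg $k$-algebra $R$, one gets $\dgcu(R)$.

The tensor product of cocommutative coalgebras is their categorical product: the
map to $X\otimes X'$ with components $f,f'$ is $(f\otimes f')\Delta$. This also
holds over $R$, and with the differentials forgotten.

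\subsection{Quillen functors}
Let $\dgl(k)$ be the category of dg Lie algebras. For $X\in\dgcu(k)$ and
$\fg\in\dgl(k)$ the complex $\Hom(\ol X,\fg)$ is a dg Lie algebra under
convolution. A \emph{twisting function} is an element $\tau$ of degree $1$ with
$d\tau+\frac12[\tau,\tau]=0$; we extend it to $X$ by $\tau(1)=0$. The set of
twisting functions is denoted $\MC(X,\fg)$.

Write $F$ for the free Lie algebra and $S$ for the symmetric (co)algebra. Then
$\CL(X)=F(\ol X[-1])$ and $\CC(\fg)=S(\fg[1])$, with the unique differentials
for which the inclusion of generators $\tau_X:X\to\CL(X)$ and the projection
$\tau_\fg:\CC(\fg)\to\fg$ are twisting functions. Composition with these gives
the adjunction of~\cite[App.~B6]{Q}:
\begin{equation}\label{adj}
\Hom(\CL(X),\fg)=\MC(X,\fg)=\Hom(X,\CC(\fg)).
\end{equation}
If $\tau$ is viewed as a map $t:\ol X\to\fg[1]$ of degree $0$, the corresponding
coalgebra map is given on $\ol X$ by
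\begin{equation}\label{exp}
\sum_{n\geq1}\frac1{n!}\,\mu_n\circ t^{\otimes n}\circ\ol\Delta^{(n)},
\end{equation}
where $\mu_n$ is the multiplication of $S(\fg[1])$. In particular the unit
$\eta:X\to\CC\CL(X)$ is injective: a linear left inverse is the projection
$$r:\CC\CL(X)\to k\oplus\CL(X)[1]\to k\oplus\ol X=X.$$

\subsection{Simplicial closed model categories}
The axioms of~\cite[II.1]{Q} ask for finite limits and colimits (CM1), the
two-out-of-three property (CM2), stability under retracts (CM3), the two lifting
properties (CM4) and the two factorizations (CM5). As in~\cite[2.3]{H1}, a
closed model category enriched in simplicial sets is called \emph{simplicial} if
it satisfies the following axiom.

(SM7) For a cofibration $i:A\to B$ and a fibration $q:X\to Y$ the map
$$\langle i,q\rangle:\uhom(B,X)\to\uhom(A,X)\times_{\uhom(A,Y)}\uhom(B,Y)$$
is a Kan fibration, acyclic whenever $i$ or $q$ is a weak equivalence.

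\subsection{Two classical results}

\subsubsection{PBW}\label{pbw}
For $\fg\in\dgl(k)$, symmetrization is a natural isomorphism of complexes from
$S(\fg)$ to the enveloping algebra $U(\fg)$; see~\cite[App.~B2]{Q}. Thus the
complex $\fg$ is a natural retract of $U(\fg)$, and a map $\phi$ in $\dgl(k)$ is
a quasi-isomorphism as soon as $U(\phi)$ is.

\subsubsection{Polynomial forms}\label{forms}
Let $\Omega_n$ be the commutative dg algebra of polynomial forms on $\Delta^n$,
and put $\Omega(K)=\Hom(K,\Omega_\bullet)$ for a simplicial set $K$. For
$K\subseteq\Delta^n$ the restriction $\Omega_n\to\Omega(K)$ is surjective. Also
$H(\Omega(K))=H(K;k)$ naturally in $K$, so the restriction to a horn is a
quasi-isomorphism. See~\cite[\S\S1--2]{BG}.

\section{Main theorems}

Call a map $f$ in $\dgcu(k)$ a \emph{cofibration} if it is injective, a
\emph{weak equivalence} if $\CL(f)$ is a quasi-isomorphism, and a
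\emph{fibration} if it has the RLP with respect to all acyclic cofibrations. The
following are Theorems~3.1 and~3.2 of~\cite{H1}.

\subsection{}\label{thm1}
\begin{stm}{Theorem}
With these three classes of maps and with the mapping spaces
$$\uhom_n(X,Y)=\Hom_{\dgcu(\Omega_n)}(\Omega_n\otimes X,\Omega_n\otimes Y),$$
$\dgcu(k)$ is a simplicial closed model category.
\end{stm}

\subsection{}\label{thm2}
\begin{stm}{Theorem}
The derived functors of $\CL$ and $\CC$ are mutually inverse equivalences
between $\Ho(\dgcu(k))$ and the localization $\Ho(\dgl(k))$ of $\dgl(k)$ at
quasi-isomorphisms.
\end{stm}

\medskip
In Section~\ref{proofs} we deduce (CM1)--(CM5) and Theorem~\ref{thm2} from a Key
Lemma, which is proved in Section~\ref{keyproof}. Axiom (SM7) is verified in
Section~\ref{simplicial}.

\section{Proofs of the theorems}\label{proofs}

\subsection{The coalgebra $Z$}\label{Z}
Let $Y\in\dgcu(k)$, put $\fh=\CL(Y)$, and let $p:\fg\to\fh$ be a surjection in
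$\dgl(k)$ with kernel $\fa$. Choose a section of $p$ as a map of graded vector
spaces. Then $\fg=\fh\oplus\fa$, and $\CC(\fg)=\CC(\fh)\otimes S(\fa[1])$ as a
graded coalgebra, with $\CC(p)=\id\otimes\epsilon$. Put
$$Z=Y\otimes S(\fa[1]),\qquad j=\eta\otimes\id,\qquad\pi_p=\id\otimes\epsilon.$$
We get a commutative square of graded coalgebras with injective rows:
\begin{equation}\label{square}
\begin{CD}
Z@>j>>\CC(\fg)\\
@V{\pi_p}VV @VV{\CC(p)}V\\
Y@>\eta>>\CC(\fh).
\end{CD}
\end{equation}

\subsubsection{}\label{cartesian}
\begin{stm}{Lemma}
The image of $j$ is a subcomplex. With the induced differential on $Z$, the
square~\eqref{square} is cartesian in $\dgcu(k)$.
\end{stm}
\begin{proof}
The map of complexes
$(\CC(p)\otimes\id)\Delta:\CC(\fg)\to\CC(\fh)\otimes\CC(\fg)$ equals
$$\Delta\otimes\id:\CC(\fh)\otimes S(\fa[1])\to
\CC(\fh)\otimes\CC(\fh)\otimes S(\fa[1]).$$
The preimage of the subcomplex $\eta(Y)\otimes\CC(\fg)$ contains $j(Z)$.
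Applying $\epsilon$ to the middle factor shows that it equals $j(Z)$. This
proves the first claim.

A coalgebra map to $\CC(\fg)$ has the form $(f\otimes f')\Delta$, where $f$ is
its composite with $\CC(p)$. So it lands in $j(Z)$ if and only if $f$ lands in
$\eta(Y)$.
\end{proof}

Let $\phi:\CL(Z)\to\fg$ be adjoint to $j$. The adjoint form of~\eqref{square} is
$p\phi=\CL(\pi_p)$.

\subsubsection{}\label{key}
\begin{stm}{Key Lemma}
The map $\phi:\CL(Z)\to\fg$ is a quasi-isomorphism.
\end{stm}

\medskip
In particular, $\pi_p$ is a weak equivalence if and only if $p$ is a
quasi-isomorphism.

\subsection{Two lemmas on dg Lie algebras}\label{lie}

\subsubsection{}\label{factor}
\begin{stm}{Lemma}
Every map $\fk\to\fh$ in $\dgl(k)$ can be written as $pu$, with $u$ injective
and $p$ surjective, so that either one of the following conditions, chosen in
advance, holds:

{\rm(a)} $u$ is a quasi-isomorphism with the LLP with respect to all
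surjections;

{\rm(b)} $p$ is a quasi-isomorphism.
\end{stm}
\begin{proof}
(a) Choose an acyclic complex $D$ mapping onto $\fh$, say the shifted cone of
$\id_\fh$, and take $\fk\to\fk\amalg F(D)\to\fh$. The coproduct is graded by the
number $m$ of letters from $D$, and its component $m=0$ is $\fk$. Extend a
contraction of $D$ to a derivation $s$ vanishing on $\fk$. Then $ds+sd$ is
multiplication by $m$, so $u$ is a quasi-isomorphism. The lifting property holds
because $D$ has a basis of the form $\{e_\alpha,de_\alpha\}$.

(b) Take $\fk\to\fh\times(E\otimes\fk)\to\fh$, where $E=k\oplus k\xi$ is the
acyclic commutative dg algebra with $\deg\xi=-1$, $d\xi=1$, and the second
component of $u$ is $x\mapsto1\otimes x$.
\end{proof}

\subsubsection{}\label{lift}
\begin{stm}{Lemma}
Let $i:A\to B$ be a cofibration in $\dgcu(k)$ and let $p:\fg\to\fh$ be any
surjection in $\dgl(k)$. If $p$ or $\CL(i)$ is a quasi-isomorphism, then
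$\CL(i)$ has the LLP with respect to $p$. Equivalently, $i$ has the LLP with
respect to $\CC(p)$.
\end{stm}
\begin{proof}
Suppose first that $\fa=\ker p$ is acyclic. Given $\alpha\in\MC(A,\fg)$ and
$\beta\in\MC(B,\fh)$ with $p\alpha=\beta|_A$, we look for a twisting function
extending $\alpha$ and lifting $\beta$. By induction along the subcoalgebras
$A+B_n$ and by~\eqref{can}, we may assume that
$\ol\Delta(\ol B)\subseteq\ol A\otimes\ol A$. Then the acyclic subcomplex
$N=\Hom(B/A,\fa)$ is central in $\Hom(\ol B,\fg)$.

Choose a linear map $\tau$ of degree $1$ extending $\alpha$ and lifting $\beta$.
The element $c=d\tau+\frac12[\tau,\tau]$ lies in $N$, and the Jacobi identity
gives $dc=[d\tau,\tau]=[c,\tau]=0$. Hence $c=db$ with $b\in N$, and $\tau-b$ is
the required twisting function.

Suppose now that $\CL(i)$ is a quasi-isomorphism, and write $\CL(i)=p'u$ as
in~\ref{factor}(a). Then $p'$ is a surjective quasi-isomorphism, so by the first
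case it has a section $\sigma$ with $\sigma\CL(i)=u$. Thus $\CL(i)$ is a retract
of $u$ and inherits its lifting property.
\end{proof}

\subsection{Axioms (CM1)--(CM5)}

\subsubsection{}
Colimits in $\dgcu(k)$ are computed on the complexes $\ol X$. Finite products
are tensor products, and the equalizer of two maps is the sum of all dg
subcoalgebras on which they agree. This gives (CM1). Axioms (CM2) and (CM3) are
immediate from the definitions.

\subsubsection{Factorizations}\label{cm5}
By~\ref{cartesian} and~\ref{lift}, every map $\pi_p$ is a fibration. Given
$f:X\to Y$, write $\CL(f)=pu$ as in~\ref{factor}. The map $f$ and the adjoint
$X\to\CC(\fg)$ of $u$ define $v:X\to Z$ with
$$f=\pi_p\,v,\qquad\phi\,\CL(v)=u.$$
Since $\phi\tau_Zv=u\tau_X$ is injective on $\ol X$, the map $v$ is a
cofibration. By the Key Lemma, $v$ is a weak equivalence in case (a), and
$\pi_p$ is a weak equivalence in case (b). This proves (CM5).

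\subsubsection{}\label{retract}
\begin{stm}{Lemma}
Every fibration $q$ is a retract of some $\pi_p$. If $q$ is acyclic, one can
take $p$ to be a quasi-isomorphism.
\end{stm}
\begin{proof}
By~\ref{cm5}, $q=\pi_p\,v$ with $v$ an acyclic cofibration. Lifting $v$ against
$q$ exhibits $q$ as a retract of $\pi_p$. If $q$ is a weak equivalence, so is
$\pi_p$, and then $p$ is a quasi-isomorphism.
\end{proof}

If $p$ is a quasi-isomorphism, then $\pi_p$ has the RLP with respect to all
cofibrations, by~\ref{cartesian} and~\ref{lift}. Hence so does every acyclic
fibration. The other half of (CM4) is the definition of a fibration.

\subsection{Proof of Theorem~\ref{thm2}}
For $Y=k$ one has $\CL(Y)=0$ and $Z=\CC(\fg)$. So the Key Lemma says that the
counit $\CL\CC(\fg)\to\fg$ is a quasi-isomorphism for every $\fg$. By its
naturality, $\CC$ takes quasi-isomorphisms to weak equivalences. The unit $\eta$
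is a weak equivalence, because $\CL(\eta)$ is a section of the counit. Finally,
$\CL$ preserves weak equivalences by definition. Thus both functors descend to
the homotopy categories, where they are their own derived functors, and the unit
and the counit become isomorphisms.\qed

\section{Proof of the Key Lemma}\label{keyproof}

\subsection{Twisted tensor products}
Let $\tau\in\MC(X,\fg)$. The complex $X\otimes_\tau U(\fg)$ is
$X\otimes U(\fg)$ with the differential $d+\delta$, where $d$ is the usual
differential and
$$\delta(x\otimes u)=\sum(-1)^{|x'|}x'\otimes\tau(x'')u,
\qquad\Delta x=\sum x'\otimes x''.$$
Its square is zero since, $X$ being cocommutative, $\frac12[\tau,\tau]$ is the
convolution square of $\tau$ in $\Hom(X,U(\fg))$. We call $\tau$ \emph{acyclic}
if the augmentation $X\otimes_\tau U(\fg)\to k$ is a quasi-isomorphism.

\subsubsection{}\label{acyclic}
\begin{stm}{Lemma}
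The following twisting functions are acyclic:

{\rm(1)} $\tau_X:X\to\CL(X)$, for every $X\in\dgcu(k)$;

{\rm(2)} $\tau_\fb:\CC(\fb)\to\fb$, for every abelian dg Lie algebra $\fb$;

{\rm(3)} $\tau\otimes\epsilon+\epsilon\otimes\tau':
X\otimes X'\to\fg\times\fg'$, for acyclic $\tau:X\to\fg$ and $\tau':X'\to\fg'$.
\end{stm}
\begin{proof}
(1) The algebra $T=U(\CL(X))$ is the tensor algebra on $\ol X[-1]$. Let $\ol T$
be its augmentation ideal. The kernel of $X\otimes_{\tau_X}T\to k$ is
$(1\otimes\ol T)\oplus(\ol X\otimes T)$. The first summand is a subcomplex, and
the component of the differential from the second summand to the first is the
bijection $x\otimes u\mapsto1\otimes\tau_X(x)u$. So the kernel is the cone of an
isomorphism.

(2) Here the twisted tensor product is the Koszul complex
$S(\fb[1])\otimes S(\fb)=S(V)$, where $V$ is the cone of $\id_\fb$. For $n>0$
the complex $S^n(V)$ is a direct summand of the acyclic complex $V^{\otimes n}$.

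(3) Since $U(\fg\times\fg')=U(\fg)\otimes U(\fg')$, the complex in question is
the tensor product of $X\otimes_\tau U(\fg)$ and $X'\otimes_{\tau'}U(\fg')$.
\end{proof}

\subsection{Weights}\label{weights}
By \emph{weights} on a graded vector space we mean a decomposition
$V=\bigoplus_{w\geq0}V(w)$ into graded subspaces. Tensor products, symmetric
powers and free Lie algebras inherit weights by additivity. For a coalgebra we
always require $X(0)=k\cdot1$ and $\ol X=\bigoplus_{w>0}X(w)$.

A linear map $f$ is \emph{filtered} if it does not raise weights, and then
$\gr f$ denotes its weight-preserving component. The operation $\gr$ respects
compositions and tensor products. So if the structure maps of a complex, a dg
Lie algebra or a unital coalgebra $V$ are filtered, applying $\gr$ to them gives
an object $\gr V$ of the same kind on the same space. One has
$\gr\CL(X)=\CL(\gr X)$, as the two differentials agree on generators. A filtered
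map of complexes $f$ is a quasi-isomorphism if $\gr f$ is: apply the five lemma
inductively to the subcomplexes of weights $\leq w$, and pass to the union.

\subsubsection{}\label{comparison}
\begin{stm}{Lemma}
Suppose that $X$ and $\fg$ carry weights which are preserved by all their
structure maps and by $\tau\in\MC(X,\fg)$. If $\tau$ is acyclic, the
corresponding map $\psi:\CL(X)\to\fg$ is a quasi-isomorphism.
\end{stm}
\begin{proof}
Put $P=U(\CL(X))$ and $Q=U(\fg)$. By~\ref{pbw} it suffices to show that
$U(\psi):P(w)\to Q(w)$ is a quasi-isomorphism for each $w$. We use induction on
$w$. Since $\tau_X$ and $\tau$ are acyclic,
$$\id\otimes U(\psi):X\otimes_{\tau_X}P\longrightarrow X\otimes_\tau Q$$
is a quasi-isomorphism. Consider its component of weight $w$. The source
contains the subcomplex $1\otimes P(w)$. As $\delta$ strictly lowers the weight
of the first factor, the quotient has a finite filtration whose factors are the
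untwisted complexes $X(m)\otimes P(w-m)$, $1\leq m\leq w$. The same holds for
$Q$. By the inductive hypothesis the map of quotients is a quasi-isomorphism.
Hence so is the map of subcomplexes $P(w)\to Q(w)$.
\end{proof}

\subsection{The degeneration}\label{degeneration}
We return to the notation of~\ref{Z}. Put $Y(0)=k\cdot1$. For $n>0$ let $Y(2n)$
be a graded complement of $\ol Y_{n-1}$ in $\ol Y_n$, and let $Y$ vanish in odd
weights. By~\eqref{can} the structure maps of $Y$ are filtered. The algebra
$\fh=\CL(Y)$ then lives in weights $\geq2$. Place $\fa$ in weight $1$. This puts
weights on $\fg=\fh\oplus\fa$, on $\CC(\fg)$ and on $Z=Y\otimes S(\fa[1])$.

\subsubsection{The Lie algebra}
Let $\fb$ be the complex $\fa$ with the zero bracket. The dg Lie algebras $\fg$
and $\fh\times\fb$ have the same underlying space, the same quotient $\fh$ and
the same subcomplex $\fa$. So their differentials differ by a map $\fh\to\fa$,
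and their brackets by a map $\fg\otimes\fg\to\fa$. Both maps go from weights
$\geq2$ to weight $1$. Therefore the structure maps of $\fg$ are filtered, and
\begin{equation}\label{grg}
\gr\fg=\CL(\gr Y)\times\fb.
\end{equation}

\subsubsection{The coalgebra}
For the same reason, the differential of $\CC(\fg)$ differs from that of
$\CC(\fh\times\fb)=\CC(\fh)\otimes\CC(\fb)$ by an operator $\theta$ which
strictly lowers weights. Since $r\eta=\id$ and $\eta$ commutes with the
differentials,
\begin{align*}
d_Z&=(r\otimes\id)\,d_{\CC(\fg)}\,(\eta\otimes\id)\\
&=d_Y\otimes\id+\id\otimes d_{\CC(\fb)}
+(r\otimes\id)\,\theta\,(\eta\otimes\id).
\end{align*}
The projection $r$ preserves weights, and $\eta$ is filtered by~\eqref{exp}. So
the last term strictly lowers weights. The comultiplication of $Z$ is by
definition that of a tensor product, whence
\begin{equation}\label{grZ}
\gr Z=\gr Y\otimes\CC(\fb).
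\end{equation}

\subsubsection{The map}
On generators, $\phi$ is given by
$\tau_\fg\,j=\tau_Y\otimes\epsilon+\epsilon\otimes\tau_\fb$, which preserves
weights. Thus $\phi$ is filtered. By~\eqref{grg} and~\eqref{grZ},
$$\gr\phi:\CL(\gr Y\otimes\CC(\fb))\longrightarrow\CL(\gr Y)\times\fb$$
is the map corresponding to the twisting function
$\tau_{\gr Y}\otimes\epsilon+\epsilon\otimes\tau_\fb$. This function is acyclic
by Lemma~\ref{acyclic}. By Lemma~\ref{comparison}, $\gr\phi$ is a
quasi-isomorphism, and hence so is $\phi$.\qed

\section{Simplicial structure on $\dgcu(k)$}\label{simplicial}

\subsection{Mapping spaces}

\subsubsection{}\label{enriched}
\begin{stm}{Lemma}
Let $X\in\dgcu(k)$.

{\rm(1)} One has $\uhom_n(X,\CC(\fg))=\Hom(\CL(X),\Omega_n\otimes\fg)$,
naturally in $X$, $\fg$ and $[n]$.

{\rm(2)} The functor $\uhom(X,-)$ takes~\eqref{square} to a cartesian square.
\end{stm}
\begin{proof}
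Put $R=\Omega_n$.

(1) This is~\eqref{adj} read in $R$-modules. Indeed, $S^m(\fg[1])$ embeds in
$\fg[1]^{\otimes m}$ by the iterated comultiplication. So a unit-preserving map
of graded $R$-coalgebras $f:R\otimes X\to R\otimes\CC(\fg)$, and likewise a
coderivation along $f$, is determined by its component in $R\otimes\fg[1]$.
By~\eqref{exp}, the component of $f$ can be any map $\ol X\to R\otimes\fg[1]$ of
degree $0$. The component of the coderivation $df-fd$ vanishes exactly when this
map defines an element of $\MC(X,R\otimes\fg)=\Hom(\CL(X),R\otimes\fg)$.

(2) Tensoring with $R$ over $k$ preserves injections, so the second paragraph of
the proof of~\ref{cartesian} applies to $R$-coalgebra maps without change.
\end{proof}

\subsection{Property (SM7)}
Fix a cofibration $i:A\to B$. By Lemma~\ref{retract}, for any fibration $q$ the
map $\langle i,q\rangle$ is a retract of some $\langle i,\pi_p\rangle$, where
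$p:\fg\to\fh$ is surjective, and is a quasi-isomorphism if $q$ is acyclic.
By~\ref{enriched}(2), $\langle i,\pi_p\rangle$ is a base change of
$\langle i,\CC(p)\rangle$. So it suffices to show that $\langle i,\CC(p)\rangle$
is a Kan fibration, acyclic if $\CL(i)$ or $p$ is a quasi-isomorphism.

Let $K\subset\Delta^n$ be a horn or the boundary. It is a finite colimit of
standard simplices, and tensoring with $\fg$ commutes with finite limits.
Hence~\ref{enriched}(1) gives
$$\Hom(K,\uhom(X,\CC(\fg)))=\Hom(\CL(X),\Omega(K)\otimes\fg).$$
Thus a lifting problem for $K\to\Delta^n$ against $\langle i,\CC(p)\rangle$ is
the same as a lifting problem for $\CL(i)$ against
$$p_K:\Omega_n\otimes\fg\longrightarrow
(\Omega(K)\otimes\fg)\times_{\Omega(K)\otimes\fh}(\Omega_n\otimes\fh).$$
Let $I$ be the kernel of the surjection $\Omega_n\to\Omega(K)$ of~\ref{forms}.
Splitting this surjection and $p$ linearly, we see that $p_K$ is surjective with
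kernel $I\otimes\ker p$. If $K$ is a horn, $I$ is acyclic. So $p_K$ is a
quasi-isomorphism whenever $K$ is a horn or $p$ is a quasi-isomorphism.
Lemma~\ref{lift} now provides lifts for all horns, and also for all boundaries
if $\CL(i)$ or $p$ is a quasi-isomorphism. This proves (SM7) and completes the
proof of Theorem~\ref{thm1}.\qed

\begin{thebibliography}{MM}

\bibitem[BG]{BG} A.~K.~Bousfield, V.~K.~A.~M.~Gugenheim, On PL de Rham theory
and rational homotopy type, Mem. Amer. Math. Soc. {\bf 8} (1976), no.~179.

\bibitem[B]{B} E.~H.~Brown, Twisted tensor products, I, Ann. of Math.
{\bf 69} (1959), 223--246.

\bibitem[DH]{DH} G.~C.~Drummond-Cole, J.~Hirsh, Model structures for coalgebras,
Proc. Amer. Math. Soc. {\bf 144} (2016), 1467--1481; {\tt arXiv:1411.5526}.

\bibitem[H1]{H1} V.~Hinich, DG coalgebras as formal stacks, J. Pure Appl.
Algebra {\bf 162} (2001), 209--250. Statements are numbered as in the arXiv
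preprint of December 1998.

\bibitem[H2]{H2} V.~Hinich, Homological algebra of homotopy algebras, Comm.
Algebra {\bf 25} (1997), 3291--3323.

\bibitem[LT]{LT} A.~Lazarev, R.~Tang, Duality for graded Lie algebras, preprint
{\tt arXiv:2601.16375}.

\bibitem[LH]{LH} K.~Lef\`evre-Hasegawa, Sur les $A_\infty$-cat\'egories, thesis,
Universit\'e Paris~7, 2003.

\bibitem[Le]{Le} E.~Lepri, An elementary approach to the model structure on
DG-Lie algebras, preprint {\tt arXiv:2211.11669}.

\bibitem[LV]{LV} J.-L.~Loday, B.~Vallette, Algebraic operads, Grundlehren Math.
Wiss. {\bf 346}, Springer, 2012.

\bibitem[P]{P} L.~Positselski, Two kinds of derived categories, Koszul duality,
and comodule-contramodule correspondence, Mem. Amer. Math. Soc. {\bf 212}
(2011), no.~996; {\tt arXiv:0905.2621}.

\bibitem[Q]{Q} D.~Quillen, Rational homotopy theory, Ann. of Math. {\bf 90}
(1969), 205--295.

\bibitem[V]{V} B.~Vallette, Homotopy theory of homotopy algebras, Ann. Inst.
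Fourier {\bf 70} (2020), 683--738; {\tt arXiv:1411.5533}.

\end{thebibliography}
\end{document}
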